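\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{coro}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Large derivatives and backward contraction]{Large derivatives and backward contraction without complex bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Shen that large derivatives along the critical orbits of a complex polynomial imply backward contraction. The proof is a single induction based on the Koebe distortion theorem. It uses neither puzzles nor complex bounds, and it requires no assumption on renormalizations or on periodic points. A short proof of the converse is included.
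\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Weak hyperbolicity of a one-dimensional map can be expressed through derivatives along its critical orbits, or through the sizes of preimages of small neighborhoods of its critical points. Conditions of the first kind are easier to state. The backward contraction property of Rivera-Letelier~\cite{R} is of the second kind, and it is the one used in the study of invariant measures and of the geometry of Julia sets in~\cite{BRSS,RS1}. This paper concerns the passage between the two.

Let $f$ be a complex polynomial of degree $d\ge 2$, with Julia set $J(f)$ and set of critical points $\Crit(f)\subset\C$. Put
$$\Crit'(f)=\Crit(f)\cap J(f),\qquad CV(f)=f(\Crit(f)).$$
We assume $\Crit'(f)\neq\emptyset$, since otherwise both conditions below are vacuous. Write $\ell_c$ for the local degree of $f$ at $c$, and $\ell=\max\{\ell_c:c\in\Crit'(f)\}$, so that $\ell\le d$. The component of $f^{-1}(B(f(c),\delta))$ containing $c$ is denoted by $\tB(c,\delta)$.

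\begin{definition}\label{def:bc}
Let $r>1$. The map $f$ has the \emph{backward contraction property} $BC(r)$ if, for all sufficiently small $\delta>0$, the implication
$$\dist(W,CV(f))\le\delta\quad\Longrightarrow\quad\diam(W)<\delta$$
holds for all $c\in\Crit'(f)$, all $n\ge 0$ and all components $W$ of $f^{-n}(\tB(c,r\delta))$. We write $BC(\infty)$ when this is true for every $r>1$.
\end{definition}

We include $n=0$, as in~\cite{RS1}, whereas~\cite{LS} takes $n\ge1$. The difference is discussed at the end of \S\ref{sec:bc2ld}.

\begin{definition}\label{def:ld}
Let $K>0$. The map $f$ has the \emph{large derivative property} $LD(K)$ if $\Crit'(f)$ has a neighborhood $V$ such that
$$c\in\Crit'(f),\ \ n\ge1,\ \ f^n(c)\in V\quad\Longrightarrow\quad|Df^n(f(c))|\ge K.$$
We write $LD(\infty)$ when this is true for every $K>0$.
\end{definition}

Rivera-Letelier~\cite[Theorem A]{R} obtained $BC(\infty)$ from the convergence of $\sum_n|Df^n(f(c))|^{-1}$ for all $c\in\Crit'(f)$. For interval maps, Bruin, Rivera-Letelier, Shen and van Strien~\cite[Theorem 1]{BRSS} showed that $LD(\infty)$ is enough, using the one-sided Koebe principle of real dynamics. Li and Shen~\cite[Theorem A]{LS} then proved that $LD(K_0r)$ implies $BC(r)$, with $K_0=K_0(d)$, for polynomials that are at most finitely renormalizable and whose periodic points are all hyperbolic. Their proof starts from the complex bounds of~\cite{KS}, which rest on the Kahn--Lyubich covering lemma~\cite{KL} and on the enhanced nest~\cite{KSS}. For unicritical polynomials there is a shorter argument in~\cite[\S3]{RS2}, with the complex bounds as a hypothesis. The restrictions of~\cite{LS} persist in the applications, see~\cite{RS1,J}.

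In \S\ref{sec:ld2bc} we prove the theorem of Li and Shen without these restrictions.

\begin{theoalph}\label{thm:ld2bc}
Let $f$ be a polynomial of degree at least $2$, and let $K_0=2^{64+6\ell}$. For every $r>1$, if $f$ satisfies $LD(K_0r)$, then $f$ satisfies $BC(r)$.
\end{theoalph}

In particular the constant $2^{64+6d}$ works for all polynomials of degree $d$. The converse is~\cite[Theorem B]{LS}. In \S\ref{sec:bc2ld} we give a streamlined version of its proof, with an explicit constant.

\begin{theoalph}\label{thm:bc2ld}
Let $f$ be a polynomial of degree at least $2$, and let $r_0=2^{\ell+1}$. For every $K>1$, if $f$ satisfies $BC(Kr_0)$, then $f$ satisfies $LD(K)$.
\end{theoalph}

\begin{coro}
The properties $LD(\infty)$ and $BC(\infty)$ are equivalent for every polynomial of degree at least $2$.
\end{coro}

The proofs in~\cite{LS,RS2} pass from one scale to the next, and the complex bounds are needed to get a first good scale. We stay at one scale and argue by induction on the number of iterates. What makes this possible is to treat all Whitney balls of a neighborhood of $\Crit'(f)$ at once, and not only the balls around the critical points. An enlarged Whitney ball is crossed by short chains of Whitney balls, so the induction hypothesis controls its univalent pull-backs up to a fixed factor. This factor is absorbed as soon as a pull-back meets a critical point.

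Two ingredients have precedents. Induction over a family of small sets, in which an enlarged member is covered by boundedly many members, goes back to Ma\~n\'e~\cite{Ma}; see also~\cite{ST}. The division into cases in our induction resembles the one in~\cite[Lemma 1]{RS2}, where two forms of backward contraction are compared; see also~\cite[\S6]{R} and~\cite{BRSS}. Apart from elementary complex analysis, we quote only the Koebe distortion theorem and the classification of Fatou components, including Sullivan's theorem.

Appendix~\ref{sec:rational} extends both theorems to rational maps. Interval maps, for which we refer to~\cite{BRSS} and~\cite[Appendix B]{LS}, are not treated here.

\medskip
\noindent{\bf Terminology and notation.}
Balls $B(z,t)$ are open and Euclidean. For a domain $U$ and $n\ge0$, a \emph{pull-back of $U$ by $f^n$} is a component $W$ of $f^{-n}(U)$. The map $f^n:W\to U$ is proper. It is conformal if $U$ is simply connected and none of $W,f(W),\dots,f^{n-1}(W)$ contains a critical point.

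For $c\in\Crit'(f)$ there is $a_c>0$ such that, as $z\to c$,
\begin{equation}\label{eqn:local}
|f(z)-f(c)|\sim a_c|z-c|^{\ell_c},\qquad |z-c|\,|Df(z)|\sim\ell_c\,|f(z)-f(c)|.
\end{equation}
For small $s$ the sets $\tB(c,s)$, $c\in\Crit'(f)$, are pairwise disjoint and simply connected. Every point of $\partial\tB(c,s)$ is at distance $(1+o(1))(s/a_c)^{1/\ell_c}$ from $c$ as $s\to0$.

\section{From large derivatives to backward contraction}\label{sec:ld2bc}

\subsection{Preparation}
We need two standard facts.

\begin{lemma}\label{lem:koebe}
Let $\varphi:B(w,t)\to\C$ be univalent, let $W=\varphi(B(w,t/16))$, and let $v\in\C$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\diam(W)<\dist(W,v)$;
\item[(ii)] $v=\varphi(x)$ for some $x\in B(w,t)$, and $\diam(W)<t\,|D\varphi(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=t|D\varphi(w)|$. The Koebe distortion theorem~\cite[Theorem 1.3]{P} states that, for $|z-w|=st$ with $0\le s<1$,
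$$\frac{\lambda s}{(1+s)^2}\le|\varphi(z)-\varphi(w)|\le\frac{\lambda s}{(1-s)^2},\qquad t|D\varphi(z)|\ge\frac{\lambda(1-s)}{(1+s)^3}.$$
Hence $W\subset B(\varphi(w),16\lambda/225)$, and $\diam(W)\le32\lambda/225$. If $v=\varphi(x)$ with $|x-w|<t/2$, then $t|D\varphi(x)|\ge4\lambda/27>32\lambda/225$, which gives (ii). Otherwise $|v-\varphi(w)|\ge2\lambda/9$, so $\dist(W,v)\ge34\lambda/225$, which gives (i).
\end{proof}

\begin{lemma}\label{lem:fatou}
The set $\Crit'(f)$ has a neighborhood $V_0$ which is disjoint from the forward orbits of all critical points outside $J(f)$.
\end{lemma}

\begin{proof}
By Sullivan's theorem~\cite{S} and the classification of periodic Fatou components~\cite[\S16]{Mi}, an orbit outside $J(f)$ converges to an attracting cycle (possibly $\infty$), converges to a parabolic cycle, or enters a rotation domain. Its closure can therefore meet $J(f)$ only in a parabolic cycle, and such a cycle contains no critical point.
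\end{proof}

\subsection{Pull-backs of Whitney balls}
Let $r>1$ and $K=K_0r$, and suppose that $f$ satisfies $LD(K)$ with the neighborhood $V$. Given $\delta>0$, put
$$\Omega=\bigcup_{c\in\Crit'(f)}\tB(c,K\delta),\qquad\tau(w)=\dist(w,\C\setminus\Omega).$$
To each $w\in\Omega$ we attach the \emph{Whitney ball} $B_w$ and its enlargement $\hB_w$:
$$B_w=B(w,\tau(w)/32),\qquad\hB_w=B(w,\tau(w)/2)\subset\Omega.$$
Note that $\tau(x)>\tau(w)/2$ for all $x\in\hB_w$.

We take $\delta$ so small that the sets $\tB(c,K\delta)$ are pairwise disjoint and contained in $V\cap V_0$, and that
\begin{equation}\label{eqn:absorb}
\tB(c,2^{64}r\delta)\subset B_c\qquad\text{for all }c\in\Crit'(f).
\end{equation}
The inclusion holds for all small $\delta$ by~\eqref{eqn:local}, because $(2^{64}r/K)^{1/\ell_c}\le1/64$.

The large derivative property will be used only in the following form:
\begin{equation}\label{eqn:ld}
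v\in CV(f),\ \ n\ge0,\ \ x=f^n(v)\in\Omega\quad\Longrightarrow\quad\tau(x)\le\delta\,|Df^n(v)|.
\end{equation}
Indeed, $v=f(c)$ with $c\in\Crit'(f)$ by Lemma~\ref{lem:fatou}, and $f^{n+1}(c)=x\in V$. Thus $|Df^n(v)|\,|Df(x)|\ge K$. On the other hand, $f$ maps $B(x,\tau(x))$ into a ball of radius $K\delta$, so $\tau(x)|Df(x)|\le K\delta$ by Cauchy's estimate. The two inequalities give~\eqref{eqn:ld}.

\begin{proposition}\label{prop:whitney}
For every $n\ge0$, every $w\in\Omega$ and every pull-back $W$ of $B_w$ by $f^n$,
\begin{equation}\label{eqn:main}
\diam(W)<\max\{\delta,\ \dist(W,CV(f))\}.
\end{equation}
\end{proposition}

Observe that if a set satisfies~\eqref{eqn:main}, then so does each of its nonempty subsets.

\begin{proof}
Let $n\ge 0$, and assume the statement for all Whitney balls and all smaller values of $n$. For $0\le k\le n$, let $\hW_k$ be the pull-back of $\hB_w$ by $f^k$ that contains $f^{n-k}(W)$.

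\medskip
\noindent{\bf Case 1.} \emph{None of $\hW_1,\dots,\hW_n$ contains a critical point.} This includes the case $n=0$.

The map $f^n:\hW_n\to\hB_w$ has a univalent inverse $\varphi$, and $W=\varphi(B_w)$. Apply Lemma~\ref{lem:koebe} with $t=\tau(w)/2$ and with a critical value $v$ nearest to $W$. Alternative (i) gives~\eqref{eqn:main} directly. In alternative (ii) we have $x=f^n(v)\in\hB_w$, so $t<\tau(x)$, and~\eqref{eqn:ld} yields
$$\diam(W)<\frac{\tau(x)}{|Df^n(v)|}\le\delta.$$

\medskip
\noindent{\bf Case 2.} \emph{Some $\hW_k$ with $1\le k\le n$ contains a critical point $c$.}

Take $k$ minimal. Then $c\in\Crit'(f)$ by Lemma~\ref{lem:fatou}, and $f^{k-1}:\hW_{k-1}\to\hB_w$ has a univalent inverse $\varphi$. The critical value $v=f(c)$ equals $\varphi(x_0)$ for some $x_0\in\hB_w$. We claim that
\begin{equation}\label{eqn:chain}
\hW_{k-1}\subset B(v,2^{64}\delta).
\end{equation}

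Given $x\in\hB_w$, divide the segment $[x_0,x]$ into $64$ equal parts by points $x_0,x_1,\dots,x_{64}=x$, and put $d_i=|\varphi(x_i)-v|$. Since
$$|x_{i+1}-x_i|<\tau(w)/64<\tau(x_i)/32,$$
the segment $[x_i,x_{i+1}]$ lies in $B_{x_i}$. Its image under $\varphi$ is connected, so it lies in a pull-back of $B_{x_i}$ by $f^{k-1}$. As $k-1<n$, this image satisfies~\eqref{eqn:main}, and therefore
$$d_{i+1}<d_i+\max\{\delta,d_i\}.$$
Starting from $d_0=0$, we get $d_i<2^i\delta$ for all $i$. This proves~\eqref{eqn:chain}.

The set $\hW_k$ is connected, contains $c$, and is mapped by $f$ onto $\hW_{k-1}$. By~\eqref{eqn:chain} and~\eqref{eqn:absorb},
$$f^{n-k}(W)\subset\hW_k\subset\tB(c,2^{64}\delta)\subset B_c.$$
So $W$ lies in a pull-back of $B_c$ by $f^{n-k}$. As $n-k<n$, that pull-back satisfies~\eqref{eqn:main}, and hence so does $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ld2bc}}
Let $\delta$ be small as above, let $c\in\Crit'(f)$, and let $W$ be a pull-back of $\tB(c,r\delta)$. By~\eqref{eqn:absorb}, $W$ lies in a pull-back of $B_c$, so it satisfies~\eqref{eqn:main} by Proposition~\ref{prop:whitney}. If $\dist(W,CV(f))\le\delta$, this reads $\diam(W)<\delta$.\qed

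\section{From backward contraction to large derivatives}\label{sec:bc2ld}

As in~\cite[\S3]{LS}, we cut a critical orbit at its close returns and apply Cauchy's estimate to each piece. Let $K>1$ and $r=Kr_0$, and suppose that $f$ satisfies $BC(r)$.

We first note that $f^n(c)\ne c'$ whenever $c,c'\in\Crit'(f)$ and $n\ge1$. Otherwise, for small $\delta$, the pull-back of $\tB(c',r\delta)$ by $f^{n-1}$ containing $f(c)$ would have diameter less than $\delta$. Its image $\tB(c',r\delta)$ would then have diameter $O(\delta)$, contrary to~\eqref{eqn:local}.

For a small $\delta_0>0$ put $V=\bigcup_{c\in\Crit'(f)}\tB(c,\delta_0)$. Define $\rho(y)=|f(y)-f(c)|$ for $y\in\tB(c,\delta_0)$, and $\rho(y)=\infty$ for $y\notin V$. We choose $\delta_0$ so that the following hold.
\begin{itemize}
\item The implication in Definition~\ref{def:bc} holds for all $\delta\le\delta_0$.
\item For $s\le r\delta_0$, the sets $\tB(c,s)$ are pairwise disjoint, simply connected and contained in the set $V_0$ of Lemma~\ref{lem:fatou}.
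\item For $y\in\tB(c,\delta_0)\setminus\{c\}$ and $u=|y-c|$,
\begin{equation}\label{eqn:near}
u\,|Df(y)|\ge\rho(y),\qquad B(y,u)\subset B(c,2u)\subset\tB(c,r_0\rho(y)).
\end{equation}
\end{itemize}
The last requirement can be met by~\eqref{eqn:local}, since $\ell_c>1$ and $r_0>2^{\ell_c}$.

\begin{proof}[Proof of Theorem~\ref{thm:bc2ld}]
Fix $c\in\Crit'(f)$ and write $c_j=f^j(c)$. We show by induction on $n\ge1$ that $c_n\in V$ implies $|Df^n(c_1)|\ge K$.

Suppose that $c_n\in\tB(c',\delta_0)$ with $c'\in\Crit'(f)$, and put $\delta=\rho(c_n)>0$ and $u=|c_n-c'|$. Let $m<n$ be the largest index with $\rho(c_m)\le\delta$. It exists because $\rho(c_0)=0$. Set
$$\eps=\delta/K\ \text{ if }m=0,\qquad\eps=\delta\ \text{ if }m>0.$$
In both cases $\rho(c_m)\le\eps\le\delta$ and $r\eps\ge r_0\delta$. For $m<j\le n$, let $U_j$ be the pull-back of $\tB(c',r\eps)$ by $f^{n-j}$ that contains $c_j$.

Suppose that $U_j$ contains a critical point $c''$ for some $m<j<n$. Then $c''\in\Crit'(f)$ by Lemma~\ref{lem:fatou}, and $f(c'')\in U_{j+1}$, so $\diam(U_{j+1})<\eps$. Thus $U_j\subset\tB(c'',\eps)$ and $\rho(c_j)<\delta$, which contradicts the choice of $m$. Hence $f^{n-m-1}:U_{m+1}\to U_n$ is conformal.

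Since $\dist(U_{m+1},CV(f))\le\rho(c_m)\le\eps$, we have $\diam(U_{m+1})<\eps$. By~\eqref{eqn:near}, $U_n\supset B(c_n,u)$. Cauchy's estimate for the inverse map gives $|Df^{n-m-1}(c_{m+1})|\ge u/\eps$, and so, by~\eqref{eqn:near} again,
$$|Df^{n-m}(c_{m+1})|\ge\frac{u\,|Df(c_n)|}{\eps}\ge\frac{\delta}{\eps}.$$
If $m=0$, this is the desired inequality. If $m>0$, then $c_m\in V$, and the induction hypothesis gives
$$|Df^n(c_1)|=|Df^m(c_1)|\,|Df^{n-m}(c_{m+1})|\ge K.\qedhere$$
\end{proof}

\begin{remark}
The case $n=0$ of Definition~\ref{def:bc} says exactly that no point of $\Crit'(f)$ is a critical value. Including it makes Theorem~\ref{thm:ld2bc} stronger. For Theorem~\ref{thm:bc2ld} it cannot be dropped, and it is implicit in~\cite[\S3]{LS}, where the absence of critical relations is used.

For example, let $f(z)=3z^3-\frac92z^2+1$. The critical points are $0$ and $1$, we have $0\mapsto1\mapsto-\frac12$, and $-\frac12$ is a repelling fixed point. Since $Df(f(0))=0$, the property $LD(K)$ fails for every $K>0$. On the other hand, $CV(f)=\{1,-\frac12\}$ is forward invariant and disjoint from $f^{-1}(\{0,1\})$. So for some $t>0$, all pull-backs of the balls $B(p,t)$, $p\in f^{-1}(\{0,1\})$, are conformal and avoid $CV(f)$. Given $r$, for small $\delta$ each component of $f^{-1}(\tB(c,r\delta))$ lies in one of the balls $B(p,t/16)$. By Lemma~\ref{lem:koebe}, the implication in Definition~\ref{def:bc} then holds for all $n\ge1$.
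\end{remark}

\appendix

\section{Rational maps}\label{sec:rational}

Let $f$ be a rational map of degree at least $2$. It has infinitely many periodic orbits, so we may choose a coordinate in which $\infty$ belongs to a periodic orbit $O$ containing no critical point and no critical value. Define $BC(r)$ and $LD(K)$ using the Euclidean metric of this coordinate. Then Theorems~\ref{thm:ld2bc} and~\ref{thm:bc2ld} hold for $f$, with the same constants.

Indeed, the proof of Lemma~\ref{lem:fatou} applies to $f$, and we may shrink $V_0$ so that it is disjoint from $O$. As $O$ is forward invariant, every pull-back of a domain in $V_0$ is then contained in $\C$. These are the only pull-backs that occur in the proofs of the two theorems, which therefore apply unchanged.

\end{document}
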